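# A Schwarz-type lemma for rough almost complex structures and the regularity threshold for complete hyperbolicity

Claude

*Autonomous unpublished manuscript*

AMS classification: 32Q60, 32Q65, 32Q45.

## 0. Introduction

### 0.1. Strict pseudoconvexity below Lipschitz regularity.

Let $X$ be a smooth manifold of real dimension $2n$, with a fixed Riemannian metric and a continuous almost complex structure $J$. A *$J$-complex line* in a domain $D$ is a non-constant $J$-holomorphic map $\mathbb C\to D$. Ivashkovich and Rosay [I-R1, Theorem 1] proved that, if $J$ is $C^1$, a relatively compact strictly pseudoconvex domain with $C^2$ boundary is complete hyperbolic unless it contains a $J$-complex line. We ask how much of this regularity is needed.

For $\gamma\ge0$, let $\Lambda_\gamma$ be the class of functions, or tensors, that locally satisfy
$$|f(x)-f(x')|\le C\,|x-x'|\,\log^\gamma\frac1{|x-x'|}.$$
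Thus $\Lambda_0$ is the Lipschitz class, and each $\Lambda_\gamma$ lies in every Hölder class $C^\alpha$, $\alpha<1$. Call $\rho$ *strictly $J$-plurisubharmonic* on an open set if, for some $c>0$, every $J$-holomorphic disc $u$ in that set satisfies $\Delta(\rho\circ u)\ge c|\nabla u|^2$ in the sense of distributions.

**Definition.** A domain $D\Subset X$ is *strictly pseudoconvex of class $\gamma$* if it has a $C^1$ defining function $\rho$ on a neighborhood of $\partial D$ such that:

(i) $\rho$ is strictly $J$-plurisubharmonic;

(ii) the 1-form $d^c_J\rho=-d\rho\circ J$ is of class $\Lambda_\gamma$.

Condition (ii) holds whenever $J$ and $d\rho$ are of class $\Lambda_\gamma$. The domains of [I-R1] are of class $0$: take $\rho=r+Ar^2$, with $r$ a $C^2$ defining function and $A$ large, and use [I-R1, Lemma 1.2].

**Theorem 1.** *Let $J$ be Hölder continuous, with any exponent, and let $D$ be strictly pseudoconvex of class $\gamma\le2$. If $D$ contains no $J$-complex line, then $(D,J)$ is complete hyperbolic.*

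**Corollary 1.** *If $J$ is Lipschitz, every point of $X$ has a basis of complete hyperbolic neighborhoods.*

### 0.2. The exponent 2 cannot be increased.

**Theorem 2.** *Let $n\ge3$ and $\gamma>2n/(n-1)$. There is an almost complex structure $J$ of class $\Lambda_\gamma$ on $\mathbb C^n$ such that $|Z|^2$ is strictly $J$-plurisubharmonic near the closure of the unit ball $\mathbb B$, but $(\mathbb B,J)$ is not complete.*

This ball contains no $J$-complex line, because bounded subharmonic functions on $\mathbb C$ are constant. So the theorem of [I-R1] is false for Hölder structures in every dimension $n\ge3$. Since $2n/(n-1)\to2$, we also obtain:

**Corollary 2.** *Consider structures of class $\Lambda_\gamma$, and relatively compact domains with a smooth strictly $J$-plurisubharmonic defining function. The alternative "complete hyperbolic, or contains a $J$-complex line" holds in all dimensions if and only if $\gamma\le2$.*

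The restriction $n\ge3$ in Theorem 2 is necessary.

**Theorem 3.** *If $X$ has real dimension $4$, Theorem 1 holds for every $\gamma<\infty$.*

### 0.3. Continuous structures.

For merely continuous $J$ we do not claim that the Kobayashi pseudo-distance separates points. One can still ask whether the boundary is at infinite distance. Here we find the exact threshold in each dimension, endpoint included.

**Theorem 4.** *Let $n\ge2$.*

*(4.A) Let $J$ be continuous, and let $D$ be strictly pseudoconvex of class $\gamma<2$ and contain no $J$-complex line. Then $\partial D$ is at infinite Kobayashi distance.*

*(4.B) For $\gamma=2$ this is false in every dimension $n\ge2$.*

Two questions are not settled here. For Hölder structures in a *fixed* dimension $n\ge3$, we only locate the critical exponent in $[2,\,2n/(n-1)]$. For $n=2$, we do not decide whether Hölder continuity of $J$ and $d^c_J\rho$ is enough.

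### 0.4. Earlier work.

The predecessors of [I-R1] are [D-I] and [G-S]. Later work gave finer estimates and Gromov hyperbolicity for smooth structures ([B1], [B-G]), and treated points of finite type ([B2], and [E] in $\mathbb C^n$). Curves in Lipschitz, Hölder and continuous structures are studied in [I-S], [I-P-R] and [I-R2]. We know of no published completeness theorem for structures that are not $C^1$.

The plan of the proof of Theorem 1 is that of [I-R1]: a square-root bound on the discs, then a Schwarz-type lemma. We use Stokes' formula in place of a pointwise bound on the Levi form, and then split a Green potential, much as in [E].

Incomplete domains are traditionally built from sums of logarithmic potentials and chains of discs; see [J-P], [E], and the related [F-L]. In [E], nodal discs return to the same normal line closer to the boundary. In §3, non-integrability produces such a return along a small square, which can be used many times. The merging discs of §5 rely on the failure of unique continuation described in [I-P-R] and [I-S].

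The sections are arranged as follows.

1. §1 contains notation and basic facts on discs in rough structures.
2. §2 proves the Schwarz-type lemma, Theorem 1 and (4.A).
3. §3 proves Theorem 2.
4. §4 proves Theorem 3.
5. §5 proves (4.B).

## §1. Notation and basic facts

### 1.a. Discs and the Kobayashi pseudo-distance.

We write $\mathbb D(\zeta,r)$ for the disc of center $\zeta$ and radius $r$, and set $\mathbb D_r=\mathbb D(0,r)$, $\mathbb D=\mathbb D_1$. Positive constants $c,C$ may change from line to line.

A *disc* in $X$ is a $J$-holomorphic map $u:\mathbb D\to X$ of class $C^0\cap W^{1,2}_{loc}$. In a chart where $J$ is close to $J_{st}$, it is a solution of
$$u_{\bar\zeta}+Q(u)u_\zeta=0,\qquad Q=(J+J_{st})^{-1}(J-J_{st}).\tag{1.1}$$
For $\rho\in C^1$ we have $d^c(\rho\circ u)=u^*d^c_J\rho$, where $d^c=i(\bar\partial-\partial)$.

A *chain* is a path made of finitely many arcs, each the image of a Poincaré geodesic segment under a disc in $D$. Its length is the sum of the lengths of these segments. The pseudo-distance $k_D$ is the infimum of the lengths of chains. We say that $\partial D$ is *at infinite distance* if $k_D(q,q_j)\to\infty$ whenever $q_j\to\partial D$.

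Our lower bounds come from the following remark, obtained by composing discs with automorphisms of $\mathbb D$.

$(*)$ *Let $F$ be a function on an open set $V\subset D$. Suppose that for each disc $u$ in $D$ with $u(0)\in V$, the function $F\circ u$ is $C^1$ near $0$ and $|\nabla(F\circ u)(0)|\le A$. Then $F$ varies by at most $A\ell$ along a chain of length $\ell$ contained in $V$.*

For Hölder $J$ one may instead integrate the Kobayashi–Royden pseudo-norm, as in [I-R1]. The resulting pseudo-distance is at most $k_D$, and $(*)$ holds for the lengths of paths that define it. So Theorems 1–3 hold with either definition.

### 1.b. The interior estimate.

Let $K\subset X$ be compact and $2<q<\infty$. There are $\varepsilon_0,C>0$ such that every disc of diameter at most $\varepsilon_0$ that meets $K$ satisfies
$$\|\nabla u\|_{L^q(\mathbb D_{1/2})}\le C\|\nabla u\|_{L^2(\mathbb D_{3/4})}\le C^2\varepsilon_0 .\tag{1.2}$$
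If $J$ is Hölder, the first norm may be replaced by $\|\nabla u\|_{C^\alpha(\mathbb D_{1/2})}$ for some $\alpha>0$.

This is standard; see [Si] and [I-R1, §1.d]. Indeed, $u$ minus a constant solves the linear system (1.1), whose coefficient $Q\circ u$ is uniformly small. The Calderón–Zygmund and Sobolev–Poincaré inequalities give (1.2). If $J$ is Hölder, $Q\circ u$ is then uniformly Hölder on compact sets, and Schauder's estimate applies.

### 1.c. Joining nearby points.

Nearby points can be joined by a disc when $J$ is continuous [I-R2]. We need a version that is uniform in $J$. The fixed point argument goes back to [N-W].

**Lemma 1.1.** *There is $\varepsilon_1>0$ with the following property. For each $\eta>0$ there is $c>0$ such that, if $J$ is continuous and $|J-J_{st}|\le\varepsilon_1$ on a ball $B=B(0,2r)\subset\mathbb C^n$, then $k_B(0,v)\le\eta$ for $|v|\le cr$. In particular, $k_D$ is always finite and continuous.*

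**Proof.** Let $\mathcal E$ be the space of $n$-tuples of $W^{1,4}$ vector fields $U\partial_\zeta$ on the Riemann sphere that vanish at $0,1,\infty$. The map $U\mapsto U_{\bar\zeta}$ is an isomorphism of $\mathcal E$ onto $L^4$ of the spherical measure. This is because $H^1(\mathbb P^1,\mathcal O(2))=0$ and a holomorphic vector field can be prescribed, uniquely, at three points.

The map $U\mapsto U_\zeta$ is bounded between the same spaces. Near $\infty$, put $\xi=1/\zeta$ and $\tilde U=-\xi^2U$. Then $U_\zeta=\tilde U_\xi-2\tilde U/\xi$, and Hardy's inequality applies since $\tilde U(0)=0$.

Fix $R>1$. Given a continuous map $a:\overline{\mathbb D}_R\to\overline B(0,r)$, put $A=Q\circ a$ on $\mathbb D_R$ and $A=0$ elsewhere. If $\varepsilon_1$ is small, independently of $R$, a Neumann series solves
$$U_{\bar\zeta}+A(v+U_\zeta)=0,\qquad \|U\|_{\mathcal E}\le C|v|.$$
The map $u=v\zeta+U$ satisfies $u(0)=0$, $u(1)=v$ and $\|u\|_{C^{1/2}(\overline{\mathbb D}_R)}\le C_R|v|$. If $C_R|v|\le r$, then $a\mapsto u$ is a continuous compact self-map, and Schauder's theorem gives a fixed point. This is a $J$-holomorphic map $\mathbb D_R\to B$. Now take $R$ large. Q.E.D.

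### 1.d. Localization.

**Lemma 1.2.** *Suppose that $D$ satisfies (i) and contains no $J$-complex line. For each $\varepsilon>0$ there is $r_0>0$ such that $\operatorname{diam}u(\mathbb D_{r_0})\le\varepsilon$ for all discs $u$ in $D$. If moreover $J$ is Hölder and $\partial D$ is at infinite distance, then $D$ is complete hyperbolic.*

**Proof.** We adapt Brody's argument [Br]. Assume $\varepsilon\le\varepsilon_0$. Let $r_u(\zeta)$ be the largest $r\le1-|\zeta|$ with $\operatorname{diam}u(\mathbb D(\zeta,r))\le\varepsilon$. This function is positive and continuous.

Suppose that $r_{u_j}(0)\to0$. Let $\zeta_j$ minimize $r_{u_j}(\zeta)/(\frac12-|\zeta|)$ on $\mathbb D_{1/2}$, and call the minimum $1/R_j$. Then $R_j\to\infty$. The maps $v_j(\zeta)=u_j(\zeta_j+r_{u_j}(\zeta_j)\zeta)$ satisfy
$$\operatorname{diam}v_j(\overline{\mathbb D})=\varepsilon,\qquad \operatorname{diam}v_j(\mathbb D(\zeta,\tfrac12))\le\varepsilon\quad\text{for }|\zeta|\le R_j/2.$$
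By (1.2), a subsequence converges locally uniformly, and weakly in $W^{1,2}_{loc}$, to a non-constant $J$-holomorphic map $v:\mathbb C\to\overline D$.

If $v(\zeta)\in\partial D$, the maximum principle gives $\rho\circ v=0$ near $\zeta$, and (i) makes $v$ constant there. Hence $v^{-1}(\partial D)$ is open and closed, and $v$ is locally constant on it. It is therefore empty, and $v$ is a line in $D$, a contradiction.

If $J$ is Hölder, (1.2) now bounds $|\nabla u(0)|$ uniformly. So $k_D$ dominates a multiple of the Riemannian distance. If $\partial D$ is at infinite distance, a Cauchy sequence stays in a compact subset of $D$, and it converges by Lemma 1.1. Q.E.D.

## §2. A Schwarz-type lemma and completeness

Let $D$ be strictly pseudoconvex of class $\gamma$, without $J$-complex lines. Extend $\rho$ from a neighborhood of $\partial D$ to a negative continuous function on $D$. Fix $q\in(4,\infty)$, or $q=\infty$ if $J$ is Hölder, and put $\kappa=2/q$.

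Choose $r_0$ by Lemma 1.2, for a small $\varepsilon\le\varepsilon_0$. In this section $t>0$ is small and
$$u(\zeta)=\tilde u(r_0\zeta),\qquad \tilde u\text{ a disc in }D,\qquad |\rho(u(0))|\le t.$$
Then $u$ lies in a chart in which (i), (ii) and (1.2) hold. The function $h=\rho\circ u$ is negative and subharmonic. Put $\nu=\Delta h$.

### 2.a. The mass of small discs.

**Lemma 2.1.** *We have*
$$\nu(\mathbb D_{3/4})\le Ct,\qquad \|\nabla u\|_{L^q(\mathbb D_{1/2})}\le C\sqrt t,\tag{2.1}$$
*with the $C^\alpha$ norm in place of the $L^q$ norm if $J$ is Hölder. For $|\zeta|\le\frac14$ and $r\le\frac18$,*
$$\nu(\mathbb D(\zeta,r))\le C\,t\,r^{2-2\kappa}\log^\gamma\frac1{rt}.\tag{2.2}$$

**Proof.** Since $h<0$ and $h(0)\ge-t$, Jensen's formula gives the first inequality in (2.1). The second follows from (i) and (1.2).

By the inequalities of Hölder and Morrey,
$$\int_{\mathbb D(\zeta,2r)}|\nabla u|\le C\sqrt t\,r^{2-\kappa},\qquad \operatorname{diam}u(\mathbb D(\zeta,2r))\le C\sqrt t\,r^{1-\kappa}.$$
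Let $\theta=d^c_J\rho$, and let $\theta_0$ be the form with constant coefficients that equals $\theta$ at $u(\zeta)$. Let $\psi\ge0$ be supported in $\mathbb D(\zeta,2r)$ and equal to $1$ on $\mathbb D(\zeta,r)$, with $|\nabla\psi|\le C/r$. As $d^ch=u^*\theta$ and $u^*\theta_0$ is exact,
$$\nu(\mathbb D(\zeta,r))\le\Big|\int d\psi\wedge u^*(\theta-\theta_0)\Big|\le\frac Cr\cdot\sqrt t\,r^{1-\kappa}\log^\gamma\frac1{rt}\cdot\sqrt t\,r^{2-\kappa}.$$
Q.E.D.

### 2.b. The Schwarz-type lemma.

**Lemma 2.2.** *The function $h$ is $C^1$ on $\mathbb D_{1/4}$, and*
$$|\nabla h(0)|\le C\,t\,\Big(\log\frac1t\Big)^{\gamma/(2-2\kappa)}.\tag{2.3}$$
*If $J$ is Hölder, then on $\mathbb D_{1/8}$ we also have*
$$|h|\le Ct\log\log\frac1t,\qquad|\nabla h|\le Ct\log^\gamma\frac1t.\tag{2.4}$$

**Proof.** For $r\le\frac14$, the Riesz decomposition on $\mathbb D_r$ reads
$$h(\zeta)=H_r(\zeta)+\frac1{2\pi}\int_{\mathbb D_r}\log\Big|\frac{r(\zeta-a)}{r^2-\bar a\zeta}\Big|\,d\nu(a),$$
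where $H_r$ is harmonic and negative, and $H_r(0)\ge-t$. The exponent $2-2\kappa$ in (2.2) exceeds $1$. So the integral is $C^1$ and may be differentiated under the integral sign.

Let $r\le\frac18$. Harnack's inequality gives $|\nabla H_r(0)|\le2t/r$. Summing (2.2) over dyadic annuli, we get
$$|\nabla h(0)|\le\frac{2t}r+\int_{\mathbb D_r}\frac{d\nu(a)}{|a|}\le\frac{2t}r+Ct\,r^{1-2\kappa}\log^\gamma\frac1{rt}.$$
The choice $r=\frac18(\log\frac1t)^{-\gamma/(2-2\kappa)}$ proves (2.3).

Now let $\kappa=0$. For $|\zeta|<\frac18$, the decomposition on $\mathbb D_{1/4}$ gives
$$|h(\zeta)|\le Ct+C\int_0^{1/8}\nu(\mathbb D(\zeta,r))\frac{dr}r,\qquad |\nabla h(\zeta)|\le Ct+C\int_0^{1/8}\nu(\mathbb D(\zeta,r))\frac{dr}{r^2}.$$
In the first integral use (2.1) for $r\ge\log^{-\gamma}\frac1t$, and (2.2) for smaller $r$. In the second use (2.2) throughout. This gives (2.4). Q.E.D.

### 2.c. Proofs of Theorem 1, (4.A) and Corollary 1.

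For Theorem 1 take $q=\infty$. For (4.A) take $q$ so large that $\gamma\le2-2\kappa$. In both cases the exponent in (2.3) is at most $1$. Taking $t=|\rho(u(0))|$, we see that $(*)$ applies to $F=\log\log(1/|\rho|)$ near $\partial D$. So $\partial D$ is at infinite distance. This proves (4.A) and, by Lemma 1.2, Theorem 1.

For Corollary 1, take coordinates with $J(0)=J_{st}$. On the ball of radius $r$ we have $d^c_J|Z|^2=d^c|Z|^2+\vartheta$, where $\vartheta$ has Lipschitz constant $O(r)$. Smoothing $\vartheta$ shows that $|d(u^*\vartheta)|\le Cr|\nabla u|^2$ for discs in that ball. Hence $|Z|^2$ is strictly $J$-plurisubharmonic near $0$. Small balls are thus of class $0$ and contain no line, so Theorem 1 applies. Q.E.D.

## §3. An incomplete ball

Put $N=n-1\ge2$, and write $Z=(z,W)\in\mathbb C^N\times\mathbb C$. Since $\gamma>2+2/N$, we can fix $a,b$ with
$$a>1,\qquad Nb>a,\qquad 2a+2b<\gamma.$$
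All indices $j,k$ are at least $k_0$, a large integer that is chosen last. Set
$$s_j=2^{-j},\quad \tau_j=j^{-a}s_j,\quad r_j=j^{-b}s_j,\quad \sigma_j=j^{-a-b}s_j,\quad \epsilon_j=j^{-a-2b}s_j,$$
$$n_j=\lceil j^{2b}\log^2j\rceil,\qquad m_j=\frac{3s_j^2}{4n_j}\le\frac{r_j^2}{\log^2j},\qquad p_j=2\tau_j(1,\dots,1).$$

At stage $j$, the chain will use discs of size $s_j$ to run about $n_j$ times around a square of side $\epsilon_j$ based at $p_j$. Each circuit will increase $\log W$ by $m_j$.

### 3.a. The potentials.

Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. Fix a smooth $\psi\ge0$ with compact support in the open unit ball of $\mathbb C^N$ and $\psi(0)=1$. Choose $A\ge1$ with $A(Nb-a)>a+2b$, and put
$$V_j=\log\frac{\epsilon_j^2+|z-p_j|^2}{\epsilon_j^2}+A\sum_{i=1}^N\log\frac{|z_i|^2+j^{-2a}|z|^2+\sigma_j^2}{\tau_j^2},$$
$$\phi_j=Km_j\,\chi(V_j),\qquad \Psi_j=-m_j\,\psi\Big(\frac{z-p_j}{\epsilon_j}\Big),\qquad \beta_j=\bar\partial\phi_j+\frac{\partial\Psi_j}{\partial\bar z_1}\,d\bar z_1 .$$

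The functions $V_j$ and $\phi_j$ are plurisubharmonic. On the ball $B(p_j,\epsilon_j)$, which contains the support of $\Psi_j$, we have $|z_i|\ge\frac32\tau_j$ and so $V_j\ge1$. There the Levi form of $\phi_j$ is at least $Km_j/(4\epsilon_j^2)$. We can therefore fix $K$, depending only on $\psi$, so that the coefficients $\beta_{j,i}$ of $\beta_j$ satisfy
$$\operatorname{Re}\sum_{i,l}\frac{\partial\beta_{j,i}}{\partial z_l}\,\xi_l\bar\xi_i\ge0\qquad\text{for all }z,\xi\in\mathbb C^N.\tag{3.1}$$

Let $S_k$ be the set of $z$ such that $|z|\le s_k$ and $|z_i|\le3\tau_k$ for all but at most one $i$.

**Lemma 3.1.** *The function $\phi_j$ vanishes for $|z|\le\sigma_j$. On $S_k$, the sum $\phi=\sum_j\phi_j$ satisfies $0\le\phi\le s_k^2/8$.*

**Proof.** Suppose that $|z|\le r_j$, and that $|z_i|\le3\sigma_j$ for all but at most one $i$. Then one of the $N$ fractions in the sum defining $V_j$ is at most $3j^{2a-2b}$, and the others are at most $11j^{-2b}$. Hence
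$$V_j\le(2a+4b)\log j-2A(Nb-a)\log j+C<0,$$
and $\phi_j(z)=0$. This applies when $|z|\le\sigma_j$. It also applies on $S_k$ if $s_k\le r_j$, since then $\tau_k\le\sigma_j$.

If $r_j<s_k$, then $V_j\le C(\log j+\log(s_k/r_j))$ on $S_k$. Since $r_{j+1}\le r_j/2$, we get on $S_k$
$$\phi\le\frac C{\log k_0}\sum_{r_j<s_k}r_j^2\Big(1+\log\frac{s_k}{r_j}\Big)\le\frac{Cs_k^2}{\log k_0}\le\frac{s_k^2}8 .$$
Q.E.D.

**Lemma 3.2.** *The functions $\phi$ and $\Psi=\sum\Psi_j$ are $C^1$, and the form $\beta=\sum\beta_j$ is bounded and of class $\Lambda_\gamma$.*

**Proof.** If $P$ is one of the quadratic numerators in $V_j$, then $|\nabla\log P|^2+|\nabla^2\log P|\le C/P$, and $P\ge\epsilon_j^2$. Therefore
$$|\nabla\phi_j|+|\nabla\Psi_j|\le C\frac{m_j}{\epsilon_j}\le Cj^as_j,\qquad|\nabla\beta_j|\le C\frac{m_j}{\epsilon_j^2}\le Cj^{2a+2b}.$$
The first bound is summable, which proves everything except the class of $\beta$.

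For $|z|\ge s_j$ we have $P\ge j^{-2a}|z|^2$ and $\Psi_j=0$, so $|\nabla\beta_j|\le Cj^{2a}(s_j/|z|)^2$. For $|z|\le\sigma_j$ we have $\beta_j=0$. For given $z$, at most $C\log k$ indices $j\le k$ satisfy $\sigma_j<|z|<s_j$. Thus
$$\sum_{j\le k}|\nabla\beta_j|\le Ck^{2a+2b}\log k,\qquad\sum_{j>k}|\beta_j|\le Ck^as_k .$$
If $s_{k+1}<|z-z'|\le s_k$, it follows that $|\beta(z)-\beta(z')|\le C|z-z'|\,k^\gamma$. Q.E.D.

### 3.b. The structure.

Let $J$ be the structure whose $(1,0)$-forms are spanned by $dz_1,\dots,dz_N$ and $dW-W\beta$. Explicitly,
$$dz(JY)=i\,dz(Y),\qquad dW(JY)=i\,dW(Y)-2iW\beta(Y).$$
It is of class $\Lambda_\gamma$. Write $\beta=\sum_i\beta^i\,d\bar z_i$. A map $u=(z,W)$ is $J$-holomorphic exactly when $z$ is holomorphic and
$$W_{\bar\zeta}=WB,\qquad B=\sum_i\beta^i(z)\,\overline{z_i'}.\tag{3.2}$$

We check that $|Z|^2$ is strictly $J$-plurisubharmonic on $\{|Z|<2\}$. By (3.1), $\operatorname{Re}B_\zeta\ge0$ as a distribution. Locally choose $T\in C^1$ with $T_{\bar\zeta}=B$. Then $\operatorname{Re}T$ is subharmonic, and $W=e^Tg$ with $g$ holomorphic. Consequently
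$$\tfrac14\Delta(|z|^2+|W|^2)=|z'|^2+2|W|^2\operatorname{Re}B_\zeta+|W_\zeta+W\overline B|^2\ge c|\nabla u|^2 .$$
In the last step we used (3.2) and $|WB|\le C|z'|$.

### 3.c. End of the proof of Theorem 2.

Put $\Phi_1=\phi+\Psi$, and $\Phi_i=\phi$ for $i\ge2$. On a line parallel to the basis vector $e_i$, the form $\beta$ restricts to $\bar\partial\Phi_i$. So, for each real constant $v$, the map
$$\zeta\longmapsto\big(z^0+\zeta e_i,\ \exp(v+\Phi_i(z^0+\zeta e_i))\big),\qquad|\zeta|<s_k/10,\tag{3.3}$$
is $J$-holomorphic.

Suppose that all $|z^0_l|\le3\tau_k$ and that $v\le-s_k^2/4$. Then the first component of (3.3) lies in $S_k$ and has norm at most $s_k/5$. Since $\Psi\le0$, Lemma 3.1 gives $|Z|^2\le s_k^2/25+e^{-s_k^2/4}<1$. So the disc lies in $\mathbb B$. Moving along it by a step $|\zeta|\le2\tau_k$ has length at most $C|\zeta|/s_k$.

For $W>0$, call $\log W-\phi(z)$ the *height* of $(z,W)$. A move in the direction $e_1$ changes the height by the increment of $\Psi$. The other moves preserve it. Let $q_k$ be the point over $p_k$ of height $-s_k^2$.

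Starting from $q_k$, run $n_k-1$ times around the square
$$p_k\to p_k+\epsilon_ke_1\to p_k+\epsilon_k(e_1+e_2)\to p_k+\epsilon_ke_2\to p_k .$$
We have $\Psi(p_k)=-m_k$, and $\Psi=0$ at the other three vertices. Each circuit therefore raises the height by $m_k$.

Then go from $p_k$ to $p_{k+1}$, changing $z_1,z_2,\dots,z_N$ in this order. The first move ends at a point where $\Psi=0$, so it raises the height by $m_k$ once more. Since $n_km_k=s_k^2-s_{k+1}^2$, we arrive at $q_{k+1}$.

Every constant $v$ used here lies in $[-s_k^2,-s_k^2/4]$, so all these discs are in $\mathbb B$. Hence
$$k_{\mathbb B}(q_k,q_{k+1})\le C\,\frac{n_k\epsilon_k+\tau_k}{s_k}\le Ck^{-a}\log^2k .$$
This is summable, while $q_k\to(0,1)\in\partial\mathbb B$. Theorem 2 is proved. Q.E.D.

## §4. Real dimension four

Let $n=2$ and let $J$ be Hölder. Let $D$ be strictly pseudoconvex of class $\gamma$, without lines, and fix $p\in\partial D$. By Lemma 1.2, it suffices to show that $p$ is at infinite distance.

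### 4.a. Reduction to holomorphic functions.

Choose smooth coordinates $(z,w)$ centered at $p$, with $J(0)=J_{st}$ and $d\rho(0)=d\operatorname{Re}w$. With $y=\operatorname{Im}w$, we have
$$\theta=d^c_J\rho=dy+\eta,\qquad\eta\in\Lambda_\gamma,\quad\eta(0)=0.$$
Fix $\alpha\in(0,1)$ so that $J\in C^\alpha$ and the Hölder form of (1.2) holds. Then $d\rho=\theta\circ J\in C^\alpha$.

Let $\eta_0$ be the restriction of $\eta$ to $\{w=0\}$. Using the Cauchy transform, solve $i\bar\partial F=\eta_0^{0,1}$ near $z=0$, and normalize so that $F(0)=0$ and $dF(0)=0$. For compactly supported data with modulus of continuity $\omega$, the gradient of the Cauchy transform has the classical modulus
$$C\int_0^r\frac{\omega(x)}x\,dx+Cr\int_r^\infty\frac{\omega(x)}{x^2}\,dx.$$
So $dF\in\Lambda_{\gamma+1}$. Put
$$\phi=\operatorname{Re}F,\qquad G=\rho+iy-F(z).$$

For small $t$, write
$$s=\sqrt t,\qquad L=\log^{\gamma+1}(1/t),\qquad\lambda=\log L.$$
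A *$t$-disc* is a map $u(\zeta)=\tilde u(r_0\zeta/10)$, where $\tilde u$ is a disc in $D$ whose center satisfies $|z|\le s$, $|w|\le s^{1+\alpha}$ and $|\rho|\le t$.

**Lemma 4.1.** *Let $u=(z,w)$ be a $t$-disc. Then $|\nabla w|\le Cs^{1+\alpha}$. There are holomorphic functions $f,g$ on $\mathbb D$, with $f(0)=z(0)$, such that*
$$\|z-f\|_{C^1}\le s^{1+\alpha/2},\qquad\|G\circ u-g\|_{C^1}\le s^{2+\alpha/2},\tag{4.1}$$
$$|f|\le Cs,\qquad|\operatorname{Re}g+\phi\circ f|\le Ct\lambda.\tag{4.2}$$

**Proof.** Let $h=\rho\circ u$. By §2, $\|u\|_{C^{1,\alpha}}\le Cs$, $|h|\le Ct\lambda$ and $|\nabla h|\le CtL$. Along $u$ we have $dw=d\rho+i\theta+O(s^\alpha)$, while $u^*(d\rho+i\theta)=dh+i\,d^ch$. Hence $|w|+|\nabla w|\le Cs^{1+\alpha}$. Equation (1.1) gives $|z_{\bar\zeta}|\le Cs^{1+\alpha}$.

Take the $(0,1)$-part of the identity $d^ch-d(y\circ u)=u^*\eta$. Along $u$, both $\eta$ and $dF$ are $O(sL)$. So
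$$i\bar\partial(h+iy\circ u)=(u^*\eta)^{0,1}=(z^*\eta_0)^{0,1}+O(s^{2+\alpha}L)=i\bar\partial(F\circ z)+O(s^{2+\alpha}L).$$
Thus $|\bar\partial(G\circ u)|\le Cs^{2+\alpha}L$.

Both $\bar\partial z$ and $\bar\partial(G\circ u)$ are bounded in $C^\alpha$. By interpolation, their $C^{\alpha'}$ norms are $o(s^{1+\alpha/2})$ and $o(s^{2+\alpha/2})$ respectively, for a small $\alpha'>0$. Subtracting their Cauchy transforms gives (4.1). Then (4.2) follows, since $\operatorname{Re}G+\phi=\rho$. Q.E.D.

### 4.b. The size of a disc.

For small $m>0$, let $R(m)$ be the largest $R\le\sqrt m$ for which some harmonic function $H$ on $\mathbb D_R$ satisfies $|\phi-H|\le m$. The maximum exists by normal families. The function $R(m)$ is nondecreasing, and taking $H=0$ shows that
$$\sqrt m\,\log^{-\gamma-1}(1/m)\le R(m)\le\sqrt m.\tag{4.3}$$
Put $R_-=R(t/10)$ and $R_+=R(t\lambda^2)$.

**Lemma 4.2.** *If a $t$-disc has $|z(0)|\le R_+$, then $|f|\le CR_+$ on $\mathbb D_{\lambda^{-2}}$.*

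**Proof.** If $R_+\ge s$, this follows from (4.2). Assume $R_+<s$, and let $\Omega$ be the component of $\{|f|<2R_+\}$ containing $0$.

Suppose that $\Omega\Subset\mathbb D$. Then $f:\Omega\to\mathbb D_{2R_+}$ is proper, and the average of $g$ over its fibers is holomorphic. By (4.2), $\phi$ is within $Ct\lambda\le t\lambda^2$ of a harmonic function on $\mathbb D_{2R_+}$. As $2R_+\le\sqrt{t\lambda^2}$, this contradicts the definition of $R_+$.

So $\Omega$ contains a curve from $0$ to the circle $|\zeta|=\frac12$. The subharmonic function $\log|f/2R_+|$ is negative on this curve. It is at most $C\lambda$ on $\mathbb D$, by (4.2) and (4.3). By Beurling's projection theorem [A], the harmonic measure of the circle in the slit disc, seen from $\zeta$, is at most $C|\zeta|^{1/2}$. Hence $\log|f(\zeta)/2R_+|\le C\lambda|\zeta|^{1/2}$. Q.E.D.

### 4.c. End of the proof of Theorem 3.

Set
$$V_t=\{(z,w)\in D:\ |z|<R_-/2,\ |w|<s^{1+\alpha},\ |\rho|<t\}.$$
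Define $V_t'$ in the same way, with all three bounds halved.

**Lemma 4.3.** *An arc of a chain that crosses $V_t\setminus V_t'$ has length at least $cR_-/(\lambda^3R_+)$.*

**Proof.** Choose $H$ harmonic on $\mathbb D_{R_-}$ with $|\phi-H|\le t/10$. Put
$$\tilde\rho=\operatorname{Re}G+H(z),\qquad M=\lambda^2R_+/R_-.$$
Then $|\tilde\rho-\rho|\le t/10$. Also $|H|\le CtL$, so $|\nabla H|\le CsL^2$ on $\mathbb D_{R_-/2}$.

Consider a $t$-disc centered in $V_t$. Lemma 4.2 and Cauchy's estimate give $|f'|\le CMR_-$ on $\mathbb D_{\lambda^{-2}/2}$. Hence $|f|<R_-$ on $\mathbb D_{c/M}$. There $\operatorname{Re}g+H\circ f$ is harmonic, and it is bounded by $Ct\lambda$ by (4.2). Its gradient at $0$ is thus at most $Ct\lambda M$. By (4.1), the same bound holds for $\nabla(\tilde\rho\circ u)(0)$.

It follows that the three functions $z/R_-$, $w/s^{1+\alpha}$ and $\tilde\rho/t$ satisfy $(*)$ on $V_t$, with $A=C\lambda M$. Along a crossing arc, one of them varies by at least $\frac14$. Q.E.D.

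It remains to select scales at which $R_+/R_-$ is not too large. For a large integer $j$, put
$$\ell=\log j,\qquad I=\lceil\ell\rceil,\qquad m_i=e^{-j^2}\ell^{-3i}\quad(0\le i\le I).$$
By (4.3), $R(m_0)/R(m_I)\le j^C\ell^{3I/2}$. So some $i<I$ satisfies $R(m_i)\le C\ell^{3/2}R(m_{i+1})$.

Take $t_j=10m_{i+1}$. For $t=t_j$ we have $\lambda\le C\ell$ and $t\lambda^2\le m_i$, so $R_+/R_-\le C\ell^{3/2}$. Crossing $V_{t_j}\setminus V'_{t_j}$ therefore takes length at least $c(\log j)^{-9/2}$.

Since $\log(1/t_j)=j^2+O(\log^2j)$, (4.3) gives $V_{t_{j+1}}\subset V'_{t_j}$ for large $j$. The shells are thus disjoint, and a chain from a fixed point toward $p$ must cross them in turn. The series $\sum(\log j)^{-9/2}$ diverges, so $p$ is at infinite distance. Q.E.D.

## §5. A continuous structure at the endpoint

We prove (4.B) for $n=2$. For $n>2$, add variables $z'\in\mathbb C^{n-2}$ with the standard structure, add $|z'|^2$ to the function $\rho_1$ below, and keep all chains in $\{z'=0\}$.

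### 5.a. The domain and a family of structures.

Keep the function $\chi$ of §3. For $k\ge k_0$, with $k_0$ large, now put
$$s_k=2^{-k},\qquad\sigma_k=\frac{s_k}k,\qquad m_k=\frac{s_k^2}{\log^2k},\qquad\delta_k=\frac1{\sqrt{\log k}}.$$
On $\mathbb C$ define
$$\phi(z)=|z|^2+\sum_km_k\,\chi\Big(\log\frac{|z-s_k|}{\sigma_k}\Big)-c_0,$$
with $c_0$ chosen so that $\phi(0)=0$.

The $k$-th term is smooth and subharmonic, and it is harmonic for $|z-s_k|>e\sigma_k$. Its derivatives of order $l=1,2$ are bounded by $Cm_k\max(\sigma_k,|z-s_k|)^{-l}$. Summing, we see that $\phi$ is $C^1$, that $\nabla(\phi-|z|^2)$ is uniformly small, and that $|\nabla^2\phi|\le C\log^2(1/|z|)$ near $0$. Thus $d\phi\in\Lambda_2$.

Set
$$\rho_1=\operatorname{Re}w+\phi(z)+\chi(|w|^2-1).$$
The set $\{\rho_1<0\}$ is bounded. At a critical point of $\rho_1$, the coordinate $z$ is small, and $w$ minimizes the convex function $\operatorname{Re}w+\chi(|w|^2-1)$, whose minimum is at most $-1$. So $0$ is a regular value. Let $D$ be the component of $\{\rho_1<0\}$ with $0\in\partial D$.

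Let $\mu$ be a uniformly small continuous function on $\mathbb C^2$, supported in $\{|w|\le\frac12\}$. Let $J_\mu$ be the structure with $(1,0)$-forms
$$dw+2\partial\phi,\qquad dz-\mu\,d\bar z .$$
We require $\mu$ to be so small that $|J_\mu-J_{st}|\le\varepsilon_1$ on $D$. Where $\mu\ne0$, the first form equals $d\rho_1+i\,d^c\rho_1$. Hence $d^c_{J_\mu}\rho_1=d^c\rho_1$ everywhere, whatever $\mu$ is.

Let $u=(z,w)$ be a $J_\mu$-holomorphic disc near $\overline D$, and put $h=\rho_1\circ u$. The Jacobian of $z$ is at least $c|\nabla z|^2$. Pulling back $d^c\rho_1$ term by term gives
$$\Delta h\ge c|\nabla z|^2+c\,\chi'|\nabla w|^2,\qquad\big|\tfrac12+\chi'\bar w\big|\,|\nabla w|\le C(|\nabla h|+|\nabla z|),$$
where $\chi'=\chi'(|w|^2-1)$. At each point, one of $\chi'$ and $|\frac12+\chi'\bar w|$ is bounded below. Hence $\Delta h+|\nabla h|^2\ge c|\nabla u|^2$.

So $\rho=e^{\rho_1}-1$ is strictly $J_\mu$-plurisubharmonic near $\overline D$. For every such $\mu$, the domain $D$ is therefore strictly pseudoconvex of class $2$ and contains no line. It remains to choose $\mu$. Everything below takes place in $\{|w|<\frac14\}$.

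### 5.b. Radial discs.

Let $q$ be real, and write $z-q=re^{i\vartheta}$. Suppose that for $r\le R$
$$\phi=\phi_q(r)+\operatorname{Re}g(z),$$
where $g$ is holomorphic and real on the real axis, and $\phi_q'>0$ for $r>0$. Let $T(r)$ be a real function with
$$T'=(1+\delta(r))\,\phi_q',$$
where $\delta$ is smooth, small, and zero near $r=0$. The *radial disc with profile $T$* is the graph
$$w=T(r)-\phi_q(r)-g(z),\qquad r\le R.$$

On this graph we have $\rho_1=T(r)$ and
$$dw+2\partial\phi=r\phi_q'\,\frac{d\xi}\xi,\qquad\text{where}\quad\xi=\exp\Big(i\vartheta-\int_r^R(1+\delta(x))\frac{dx}x\Big).$$
The form $dz-\mu\,d\bar z$ also restricts to a multiple of $d\xi$, provided that
$$\mu=-\frac{\delta(r)}{2+\delta(r)}\,e^{2i\vartheta}\quad\text{on the graph}.\tag{5.1}$$
Under this condition the graph is a $J_\mu$-holomorphic disc, parametrized by $\xi\in\mathbb D$. If $\delta=\delta_k$ on $[r_1,R]$, then
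$$\{r\le r_1\}\quad\text{corresponds to}\quad\{|\xi|\le(r_1/R)^{1+\delta_k}\}.\tag{5.2}$$

We now choose radial discs on which the prescriptions (5.1) are compatible.

### 5.c. Moving toward the boundary.

Take $q=s_k$, $R=s_k/10$ and $\phi_q=r^2+m_k\chi(\log(r/\sigma_k))$. Let $\delta$ increase from $0$ on $[0,\sigma_k]$ to $\delta_k$ on $[2\sigma_k,R]$. Normalize the corresponding profile $T_0$ by $T_0(3\sigma_k)=-s_k^2$.

Fix a smooth function $S$ that equals $1$ on $[0,3]$, equals $0$ on $[4,\infty)$, and lies strictly between these values on $(3,4)$. With $n_k=\lceil\log^3k\rceil$ and $d_k=3s_k^2/(4n_k)$, use the profiles
$$T_i=T_0+i\,d_k\quad(0\le i\le n_k),\qquad T_i^*=T_i+d_kS(r/\sigma_k)\quad(0\le i<n_k).$$

For $r\ge3\sigma_k$ we have $r\phi_q'\ge m_k$. So the profiles $T_i^*$ have $|\delta|\le\delta_k+Cd_k/m_k\le C\delta_k$. All the profiles are strictly increasing, and they are at most
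$$-s_k^2/4+2R^2+Cm_k\log k<0.$$
Two of these discs are tangent wherever they meet, so (5.1) is consistent on them. Call their union the *$k$-th ladder*.

Start on the disc $T_i$ over $z=s_k+3\sigma_k$, and go out to $z=s_k+4\sigma_k$. Return along the disc $T_i^*$. We arrive on the disc $T_{i+1}$ over $z=s_k+3\sigma_k$. Do this for $i=0,\dots,n_k-1$, and then cross the top disc to $z=s_k-3\sigma_k$.

Call the initial point $a_k$ and the final point $b_k$. By (5.2), once (5.1) is imposed,
$$k_D(a_k,b_k)\le Cn_kk^{-1-\delta_k}\le C\,\frac{\log^3k}k\,e^{-\sqrt{\log k}} .\tag{5.3}$$

### 5.d. Passing from one ladder to the next.

The points $b_k$ and $a_{k+1}$ are the ends of the arc
$$I_k=\{s_{k+1}+3\sigma_{k+1}\le z\le s_k-3\sigma_k,\ \ \operatorname{Im}w=0,\ \ \rho_1=-s_{k+1}^2\}.$$
The profiles are strictly increasing, so $I_k$ meets the ladders in finitely many points. Remove small relatively open arcs around these points. By Lemma 1.1 they can be taken so short that, *for every $\mu$ as in 5.a*, the $k_D$-distances across the gaps add up to at most $2^{-k}$. Call the remaining compact set $I_k'$.

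Near the projection of $I_k$ we have $\phi=|z|^2+\operatorname{Re}g_0$, with $g_0$ holomorphic and real on the real axis. For real $q$ we may thus take $\phi_q=r^2$ and $g=g_0+2qz-q^2$. Fix $R<\sigma_{k+1}/10$ so small that all radial discs of radius $R$ centered on $I_k'$ lie in $D$ and miss the ladders.

For $x\ll R$, choose a single profile $T$ with $T(0)=-s_{k+1}^2$, and with $\delta$ increasing from $0$ on $[0,x]$ to $\delta_k$ on $[2x,R]$. Choose $O(1/x)$ centers on $I_k'$, including the ends of its components, so that consecutive values of $q$ in a component differ by at most $x$.

On the disc with center $q$,
$$\rho_1=T(|z-q|),\qquad\operatorname{Im}w=-\operatorname{Im}g_0(z)-2q\operatorname{Im}z .$$
Two such discs, with $q\ne q'$, can therefore meet only over $z=(q+q')/2$. There they have the same $r$, and $e^{2i\vartheta}=1$ for both. So (5.1) is consistent.

Consecutive discs do meet. By (5.2), the length needed to traverse all components of $I_k'$ is $O\big(x^{-1}(x/R)^{1+\delta_k}\big)$, which tends to $0$ with $x$. We fix $x$ so that, once (5.1) is imposed,
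$$k_D(b_k,a_{k+1})\le2^{1-k}.\tag{5.4}$$

### 5.e. End of the proof of (4.B).

Let $E$ be the union of the origin and all the closed discs chosen in 5.c and 5.d. Each ladder, and each family from 5.d, consists of finitely many discs. These families are pairwise disjoint, and they shrink to the origin as $k\to\infty$. So $E$ is compact.

Formula (5.1), together with $\mu(0)=0$, defines a continuous function on $E$, since $|\mu|\le C\delta_k\to0$ at stage $k$. By Tietze's theorem, extend it to a continuous function supported in $\{|w|\le\frac12\}$, with $|\mu|\le C\delta_{k_0}$.

For $J=J_\mu$, both (5.3) and (5.4) hold, and their right-hand sides are summable. Since $a_k\to0\in\partial D$, the origin is at finite distance. Q.E.D.
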